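\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Claim}[Prop]{Claim}

\begin{document}

\begin{center}
{\bf A remark on the fundamental groups of Calabi--Yau manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2cm}

\begin{abstract}
It is not known which finite groups are fundamental groups of smooth Calabi--Yau manifolds. We give a partial answer: every group of order $p^aq^b$ with at most one subgroup of each prime order occurs. This covers all cyclic and dicyclic groups of such orders, and infinitely many non-nilpotent groups of odd order. The examples are free quotients of hypersurfaces in toric Fano manifolds.

MSC2020: 14J32, 14F35, 14M25, 14J45, 52B20
\end{abstract}

\section{Introduction}

Serre \cite{Se} showed that every finite group is the fundamental group of a projective manifold. The corresponding question for Calabi--Yau manifolds is open. Here a {\em Calabi--Yau manifold} is a complex projective manifold of dimension $n \geq 3$ with trivial canonical bundle, whose universal cover is compact and has no nonzero holomorphic $i$-forms for $0<i<n$. Its Ricci-flat K\"ahler metrics then have holonomy $SU(n)$ (\cite{Be1}).

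For a prime $p \geq 5$, the Fermat hypersurface of degree $p$ in $\mathbf{P}^{p-1}$ gives the group $\mathbf{Z}/p$. Beauville \cite{Be2} realized the quaternion group, answering a question of Dolgachev. When the order is not a prime power, the examples we know of form a finite list in dimension $3$. It includes $\mathbf{Z}/10$ (\cite{CD}), two groups of order $12$ (\cite{BCD}) and three groups of order $24$ (\cite{Br2}); see also \cite{Br1}.

We do not settle the question for all finite groups. We settle it for the following class, with no restriction on the two primes or on their exponents.

\begin{Prop}\label{main}
Let $p$ and $q$ be distinct primes, and let $\Gamma$ be a group of order $p^aq^b>1$ with at most one subgroup of order $p$ and at most one subgroup of order $q$. Then there are Calabi--Yau manifolds of arbitrarily large dimension with fundamental group $\Gamma$.
\end{Prop}

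As in \cite{BCD} and \cite{Br2}, we let $\Gamma$ act on an anticanonical hypersurface of a toric variety (\cite{Ba}) by permuting the cones of the fan. Two things are needed. One is a smooth toric Fano variety with a suitable action, which we construct in this section. The other is a smooth invariant hypersurface. This is the main point, because the invariant linear system may have base points, and it is treated in \S 2.

Let $M$ be a lattice with dual lattice $N$. We call a polytope $\Delta \subset M_{\mathbf{R}}$ {\em smooth reflexive} if
$$\Delta = \{m \in M_{\mathbf{R}} \mid \langle m, v\rangle \geq -1 \ \mbox{for all}\ v \in V\}$$
for a finite set $V \subset N$ such that, at each vertex $m$, the vectors $v \in V$ with $\langle m,v\rangle = -1$ form a basis of $N$. We always discard redundant vectors, so that $V$ corresponds to the set of facets. The vertices of $\Delta$ lie in $M$, and a product of smooth reflexive polytopes is smooth reflexive.

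Put $A := \mathbf{Z}/p \times \mathbf{Z}/q$. Let $M_0$ be the lattice of integer matrices $m = (m_{ij})_{(i,j) \in A}$ all of whose row sums and column sums vanish, and put
$$\Delta_0 := \{m \in (M_0)_{\mathbf{R}} \mid m_{ij} \geq -1 \ \mbox{for all}\ (i,j) \in A\}.$$
The group $A$ acts on $M_0$ by translating the indices, and it preserves $\Delta_0$. Up to translation, $\Delta_0$ is a transportation polytope. The next claim is known (cf. \cite{AH}, \cite{BH}); we recall the argument.

\begin{Claim}\label{polytope}
The polytope $\Delta_0$ is smooth reflexive.
\end{Claim}

{\em Proof}. Regard $A$ as the edge set of the complete bipartite graph whose nodes are the $p$ rows and the $q$ columns. For $m \in \Delta_0$, let $G(m)$ be the subgraph with the same nodes and with those edges $(i,j)$ for which $m_{ij} > -1$. The matrix $(m_{ij}+1)$ is nonnegative, with row sums $q$ and column sums $p$. If a connected component of $G(m)$ has $r$ rows and $c$ columns, adding up the entries on its edges gives $rq = cp$. Since $p$ and $q$ are coprime, $(r,c) = (p,q)$. Thus $G(m)$ is connected.

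Suppose that $m$ is a vertex of $\Delta_0$. Then $G(m)$ has no cycle. Otherwise we could alternately add and subtract a small number, of either sign, along the cycle without leaving $\Delta_0$. Hence $G(m)$ is a spanning tree. Arbitrary integers placed on the edges outside a spanning tree extend uniquely to an element of $M_0$, as one sees by removing the leaves of the tree one at a time. Therefore the coordinate functions which take the value $-1$ at $m$ form a basis of the dual lattice of $M_0$. $\square$

\begin{Claim}\label{action}
Let $\Gamma$ be as in Proposition \ref{main}. Then $\Gamma$ acts on a lattice $M \neq 0$, freely on $M - \{0\}$, so as to preserve a smooth reflexive polytope.
\end{Claim}

{\em Proof}. We first check that $A$ acts freely on $M_0 - \{0\}$. A nontrivial subgroup of $A$ contains $\mathbf{Z}/p \times 0$ or $0 \times \mathbf{Z}/q$. A matrix fixed by the first group has constant columns, and a matrix fixed by the second has constant rows. In $M_0$, such a matrix is zero.

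The assertion passes to subgroups. After taking the product of $\Gamma$ with $\mathbf{Z}/p$ or $\mathbf{Z}/q$ if necessary, we may therefore assume that $a, b \geq 1$. The subgroups of orders $p$ and $q$ are unique, hence normal, and so they commute. We identify their product with $A$. It is a normal subgroup which contains every element of prime order. Put
$$M := \mathbf{Z}[\Gamma] \otimes_{\mathbf{Z}[A]} M_0 = \bigoplus_{gA \in \Gamma/A} gM_0, \qquad \Delta := \prod_{gA \in \Gamma/A} g\Delta_0.$$
Then $\Delta$ is preserved by $\Gamma$, and it is smooth reflexive by Claim \ref{polytope}.

Suppose that $m \in M$ is fixed by a nontrivial element of $\Gamma$. Taking a power, we find a nontrivial $\alpha \in A$ which fixes $m$. Since $A$ is normal, $\alpha$ preserves each summand $gM_0$, and it acts there as $g^{-1}\alpha g$ acts on $M_0$. Hence every component of $m$ is zero. $\square$
\vspace{0.2cm}

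Proposition \ref{main} follows from Claim \ref{action} and Proposition \ref{toric} below.
\vspace{0.2cm}

{\bf Examples}. The following groups satisfy the hypothesis of Proposition \ref{main}:

(i) the cyclic groups of order $p^aq^b$;

(ii) the dicyclic groups of order $2^ap^b$, with $a \geq 2$ and $p$ odd;

(iii) the semidirect products $\mathbf{Z}/p^a \rtimes \mathbf{Z}/q^b$ in which $\mathbf{Z}/q^b$ does not act faithfully;

(iv) the semidirect products $Q_8 \rtimes \mathbf{Z}/3^b$ with $b \geq 2$, where $Q_8$ is the quaternion group.

Indeed, in each case one Sylow subgroup is normal and has a unique subgroup of prime order. The other also has a unique subgroup of prime order, and that subgroup is central in the whole group. The family (iii) contains infinitely many non-nilpotent groups of odd order, such as $\mathbf{Z}/7 \rtimes \mathbf{Z}/9$.

When $(p,q) = (2,3)$, the polytope $\Delta_0$ is a hexagon. For a group of order $12$ in our class, the toric variety of Claim \ref{action} is then the product of two del Pezzo surfaces of degree $6$, which is the ambient space used in \cite{BCD}.

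\section{Invariant hypersurfaces}

Let $M$ be a lattice of rank $d \geq 1$, and let $\Delta \subset M_{\mathbf{R}}$ be any smooth reflexive polytope, with facet normals $V \subset N$. Let $\Gamma \subset GL(M)$ be a finite group of order $l \geq 2$ which preserves $\Delta$. We make one assumption:
\vspace{0.2cm}

(*) $\Gamma$ acts freely on $M - \{0\}$.
\vspace{0.2cm}

This says that no nontrivial element of $\Gamma$ has the eigenvalue $1$. Hence $\Gamma$ also acts freely on $M_{\mathbf{R}} - \{0\}$ and on $N - \{0\}$.

We use the following standard facts (\cite{CLS}, Chapters 2, 3 and 8). The toric variety $Q$ of $\Delta$ is smooth and projective, and $-K_Q$ is very ample. The anticanonical embedding has homogeneous coordinates $x^m$ indexed by $m \in \Delta \cap M$. The torus orbits correspond to the faces of $\Delta$. On the boundary divisor $D_v$ attached to $v \in V$, the coordinate $x^m$ vanishes unless $\langle m,v\rangle = -1$. The open torus $T \subset Q$ is the locus where the coordinate $x^0$ is nonzero.

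We normalize the coordinates of a point of $T$ by $x^0 = 1$; then $x^m$ is the value of the character $m$ at $x$. The group $\Gamma$ acts on coordinate vectors, and hence on $Q$, by
$$(\gamma x)^m := x^{\gamma^{-1}m}.$$
This action respects the normalization.

For a positive integer $k$, let $\Gamma$ act diagonally on $Q^k$. The anticanonical sections of $Q^k$ are the multilinear forms in the coordinate vectors $x_1, \ldots, x_k$. Let $W$ be the space of $\Gamma$-invariant multilinear forms. For $F \in W$, denote by $X_F \subset Q^k$ its zero scheme.

\begin{Prop}\label{toric}
Let $k$ be a sufficiently large even integer, and let $F \in W$ be general. Then $X_F/\Gamma$ is a Calabi--Yau manifold of dimension $kd-1$ with fundamental group $\Gamma$.
\end{Prop}

Lemma \ref{free} shows that the action on $X_F$ is free, and Lemma \ref{smooth} shows that $X_F$ is smooth. Let $\Sigma \subset Q$ be the set of points with nontrivial stabilizer.

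\begin{Lem}\label{free}
The set $\Sigma$ is a finite subset of $T$. For general $F \in W$, the group $\Gamma$ acts freely on $X_F$.
\end{Lem}

{\em Proof}. Let $\gamma \neq 1$. If $\gamma$ fixed a point outside $T$, it would preserve a proper face of $\Delta$, and so it would fix the barycenter of that face. The barycenter is nonzero, which contradicts (*). On $T$, the endomorphism $x \mapsto \gamma(x)x^{-1}$ is an isogeny by (*), so $\gamma$ has finitely many fixed points. This proves the first assertion.

A point of $Q^k$ with nontrivial stabilizer lies in the finite set $\Sigma^k \subset T^k$. The form $x_1^0 \cdots x_k^0$ belongs to $W$ and vanishes nowhere on $T^k$. Hence a general $X_F$ misses $\Sigma^k$. $\square$
\vspace{0.2cm}

Put $s := \vert \Sigma \vert$. Note that $s \geq 1$, because the identity of $T$ lies in $\Sigma$.

\begin{Lem}\label{smooth}
If $k \geq l + sl(d+1)$, then $X_F$ is smooth for general $F \in W$.
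\end{Lem}

{\em Proof}. Let $B \subset Q^k$ be the base locus of $W$. Claim \ref{base} bounds $\dim B$ independently of $k$. Claim \ref{rank} shows that being singular at a given point of $B$ imposes more conditions on $F$ than this bound. Both claims use the elements of $W$ given by
\begin{equation}\label{trace}
F(x_1, \ldots, x_k) = \sum_{\gamma \in \Gamma} u_1(\gamma x_1) \cdots u_k(\gamma x_k),
\end{equation}
where $u_1, \ldots, u_k$ are linear forms in the coordinates.

\begin{Claim}\label{base}
If $x = (x_1, \ldots, x_k) \in B$, then at most $l-2$ of the points $x_i$ lie outside $\Sigma$. In particular, $\dim B < ld$.
\end{Claim}

{\em Proof}. Suppose that at least $l-1$ of the $x_i$ lie outside $\Sigma$. Assign to the elements $\gamma \neq 1$ distinct indices $i(\gamma)$ with $x_{i(\gamma)} \notin \Sigma$. The points $x_{i(\gamma)}$ and $\gamma x_{i(\gamma)}$ are distinct. We can therefore choose the linear forms so that $u_i(x_i) \neq 0$ for all $i$, and $u_{i(\gamma)}(\gamma x_{i(\gamma)}) = 0$ for all $\gamma \neq 1$. At $x$, the term $\gamma = 1$ of (\ref{trace}) is nonzero and the other terms vanish. Hence $x \notin B$. The dimension bound follows because $\Sigma$ is finite. $\square$
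\vspace{0.2cm}

At a point $x \in B$, every $F \in W$ vanishes. Hence, once the fiber of the anticanonical bundle at $x$ is trivialized, $F$ has a well-defined differential $dF_x$.

\begin{Claim}\label{rank}
For every $x \in B$, the linear map $F \mapsto dF_x$ on $W$ has rank at least $ld$.
\end{Claim}

{\em Proof}. By Claim \ref{base} and the assumption on $k$, at least $sl(d+1)$ of the $x_i$ lie in $\Sigma$. So there is a point $y \in \Sigma$ and a set $J$ of $l(d+1)$ indices such that $x_i = y$ for all $i \in J$. Write $J = J_0 \sqcup J_1$ with $\vert J_0 \vert = l$ and $\vert J_1 \vert = ld$. Let $S \subset \Gamma$ be the stabilizer of $y$. It fixes the normalized coordinate vector of $y$.

For $i \in J_0$, choose $u_i$ with $u_i(y) = 1$, in such a way that for each $\gamma \notin S$ one of these forms vanishes at $\gamma y$. Then $\prod_{i \in J_0} u_i(\gamma y)$ equals $1$ for $\gamma \in S$ and $0$ for $\gamma \notin S$.

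For $i \notin J$, fix a coordinate vector of $x_i$ and choose $m_i \in \Delta \cap M$ with $x_i^{m_i} \neq 0$. Let $u_i$ be the coordinate indexed by $m_i$. Put
$$c(\gamma) := \prod_{i \notin J} u_i(\gamma x_i) = \prod_{i \notin J} x_i^{\gamma^{-1}m_i} \qquad (\gamma \in S).$$
By construction, $c(1) \neq 0$.

The form $x_1^0 \cdots x_k^0 \in W$ vanishes at $x$. Hence some $x_h$ lies on a boundary divisor $D_v$, and $h \notin J$ because $y \in T$. We assert that
$$w := \sum_{\gamma \in S} c(\gamma)\, \gamma v \ \in N_{\mathbf{C}}$$
is nonzero. If $c(\gamma) \neq 0$, then $x_h^{\gamma^{-1}m_h} \neq 0$, and so
$$\langle m_h, \gamma v\rangle = \langle \gamma^{-1}m_h, v\rangle = -1.$$
Thus each vector $\gamma v$ with a nonzero coefficient in $w$ is the normal of a facet containing $m_h$. These facets have a common vertex, so their normals are part of a basis of $N$. Moreover, distinct elements $\gamma$ give distinct vectors $\gamma v$ by (*). Since $c(1) \neq 0$, we get $w \neq 0$. The vertices of $\Delta$ span $M_{\mathbf{R}}$, so there is $m \in \Delta \cap M$ with $\langle m, w\rangle \neq 0$.

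Now fix $j \in J_1$. Let $u_j$ be the coordinate indexed by $m$, and for the other $i \in J_1$ let $u_i$ be the coordinate indexed by $0$. Denote by $F_j \in W$ the resulting form (\ref{trace}). Let the components with index in $J_1$ vary in $T$, calling them $z_i$, and keep the other components equal to those of $x$. On this slice,
$$F_j = \sum_{\gamma \in S} c(\gamma)\, z_j^{\gamma^{-1}m}.$$
This function does not depend on $z_i$ for $i \neq j$. Since $y^{\gamma^{-1}m} = y^m$ for $\gamma \in S$, its derivative at $z_j = y$ along the one-parameter subgroup $v$ is
$$y^m \sum_{\gamma \in S} c(\gamma) \langle \gamma^{-1}m, v\rangle = y^m \langle m, w\rangle \neq 0.$$
Therefore the $ld$ differentials $(dF_j)_x$, $j \in J_1$, are linearly independent. $\square$
\vspace{0.2cm}

We return to the proof of Lemma \ref{smooth}. By Bertini's theorem, a general $X_F$ is smooth outside $B$. Consider
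$$I := \{(x,F) \in B \times W \mid dF_x = 0\}.$$
By Claim \ref{rank}, the fibers of $I \to B$ have dimension at most $\dim W - ld$. By Claim \ref{base}, it follows that $\dim I < \dim W$. So a general $F$ is not in the image of $I \to W$, and $X_F$ is smooth along $B$ as well. $\square$
\vspace{0.2cm}

{\em Proof of Proposition \ref{toric}}. Take an even integer $k \geq l + sl(d+1)$ and a general $F \in W$. Write $X := X_F$ and $n := kd-1$. Then $n$ is odd and $n \geq 3$. By Lemma \ref{smooth}, $X$ is a smooth ample anticanonical divisor in the smooth projective toric variety $Q^k$. By adjunction, $K_X$ is trivial. By the Lefschetz hyperplane theorem, $X$ is connected and simply connected, and $H^0(X, \Omega^i_X) = 0$ for $0<i<n$.

By Lemma \ref{free}, $Y := X/\Gamma$ is a projective manifold with universal cover $X$ and fundamental group $\Gamma$. It remains to show that $K_Y$ is trivial. The groups $H^i(X, \mathcal{O}_X)$ and $H^i(Y, \mathcal{O}_Y)$ vanish for $0<i<n$. Since $n$ is odd and $X \to Y$ is \'etale of degree $l$,
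$$1 - h^0(Y, K_Y) = \chi(Y, \mathcal{O}_Y) = \frac{1}{l}\,\chi(X, \mathcal{O}_X) = 0.$$
Thus $K_Y$ has a nonzero section. Its pull-back to $X$ vanishes nowhere, so $K_Y$ is trivial. $\square$

\section{More than two primes}

Proposition \ref{toric} puts no explicit condition on the order of $\Gamma$. One may therefore hope to reach all cyclic groups by finding better polytopes. This is impossible.

Suppose that $\mathbf{Z}/30$ satisfies (*) for a smooth reflexive polytope of dimension $d$. All eigenvalues of a generator are then primitive $30$th roots of unity, so $N_{\mathbf{Q}}$ is a vector space over the $30$th cyclotomic field, which has degree $8$. Each orbit in $V$ has $30$ elements and spans a subspace of dimension $8$. Since $V$ spans $N_{\mathbf{Q}}$, we get $\vert V \vert \geq 30d/8 > 3d$. On the other hand, $V$ is the vertex set of a simplicial reflexive polytope of dimension $d$. By Casagrande \cite{Ca}, such a polytope has at most $3d$ vertices, a contradiction.

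A different construction is thus needed for the following two questions, which we leave open.
\vspace{0.2cm}

(i) Is every finite cyclic group the fundamental group of a Calabi--Yau manifold?

(ii) Is there a Calabi--Yau manifold whose fundamental group is not solvable?

\begin{thebibliography}{BCD}

\bibitem[AH]{AH} Altmann, K., Hille, L.: Strong exceptional sequences provided by quivers, Algebr. Represent. Theory {\bf 2} (1999), 1--17.

\bibitem[Ba]{Ba} Batyrev, V.: Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties, J. Algebraic Geom. {\bf 3} (1994), 493--535.

\bibitem[Be 1]{Be1} Beauville, A.: Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. {\bf 18} (1983), 755--782.

\bibitem[Be 2]{Be2} Beauville, A.: A Calabi--Yau threefold with non-abelian fundamental group, in New trends in algebraic geometry (Warwick, 1996), London Math. Soc. Lecture Note Ser. {\bf 264}, Cambridge Univ. Press, 1999, 13--17.

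\bibitem[BH]{BH} Beck, M., Ho\c{s}ten, S.: Cyclotomic polytopes and growth series of cyclotomic lattices, Math. Res. Lett. {\bf 13} (2006), 607--622.

\bibitem[Br 1]{Br1} Braun, V.: On free quotients of complete intersection Calabi--Yau manifolds, J. High Energy Phys. (2011), no. 4, 005.

\bibitem[Br 2]{Br2} Braun, V.: The 24-cell and Calabi--Yau threefolds with Hodge numbers $(1,1)$, J. High Energy Phys. (2012), no. 5, 101.

\bibitem[BCD]{BCD} Braun, V., Candelas, P., Davies, R.: A three-generation Calabi--Yau manifold with small Hodge numbers, Fortschr. Phys. {\bf 58} (2010), 467--502.

\bibitem[CD]{CD} Candelas, P., Davies, R.: New Calabi--Yau manifolds with small Hodge numbers, Fortschr. Phys. {\bf 58} (2010), 383--466.

\bibitem[Ca]{Ca} Casagrande, C.: The number of vertices of a Fano polytope, Ann. Inst. Fourier {\bf 56} (2006), 121--130.

\bibitem[CLS]{CLS} Cox, D., Little, J., Schenck, H.: Toric varieties, Graduate Studies in Mathematics {\bf 124}, Amer. Math. Soc., 2011.

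\bibitem[Se]{Se} Serre, J.-P.: Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, in Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

\end{thebibliography}
\end{document}
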